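# Breakdown of Clean Criticality at the Superfluid Transition in Amorphous Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the superfluid-insulator transition of quantum rotors with uniform couplings on a random Voronoi-Delaunay lattice. Simulations and a modified Harris criterion place this transition in the clean 3D XY class, with an extended amplitude (Higgs) mode. We prove that this cannot be the asymptotic behavior. If the pair autocorrelation decays as $\tau^{-b}$, then, under mild conditions, the scalar response of almost every bond has scaling dimension at least $(d/2+z)(1-1/2b)$. The 3D XY exponents make this bound $1.595$, whereas their scalar dimension is $1.511$. Hence either the exponents change or the amplitude response concentrates on a vanishing fraction of the bonds. The proof identifies threefold coordinated sites as a source of uncorrelated disorder and controls the nonlinear effect of the line defects they form in imaginary time.

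## I. Introduction

Quenched disorder destabilizes a clean critical point if $d\nu<2$ [1]. For independent randomness, Chayes, Chayes, Fisher and Spencer proved a corresponding bound on the finite-size correlation length exponent [2]. At the superfluid-insulator transition in two dimensions, dilution indeed produces a new universality class [3] and localizes the amplitude mode [4].

Connectivity disorder appears to behave differently. Barghathi and Vojta showed that the Euler relation suppresses coordination fluctuations in planar Voronoi-Delaunay (VD) lattices, and they proposed the stability criterion $(d+1)\nu>2$ [5]. Vishnu, Puschmann, Narayanan and Vojta then simulated the superfluid transition on such lattices for sizes up to $L=128$ [6]. They found clean 3D XY exponents and a Higgs peak obeying clean scaling. Recent Ashkin-Teller simulations also support the modified criterion [7].

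There are reasons for doubt. Reference [5], following Ref. [8], anticipated that renormalization generates weak uncorrelated disorder, but found no trace of it numerically. Violations of the criterion have been reported on other lattices [9]. Rigorous work on disordered XY models addresses the existence and location of their transitions [10]. The theorem of Ref. [2] does not apply directly, because changing the density of points merely rescales the lattice.

In this paper, we prove an exponent inequality for the quantum model that the 3D XY exponents violate. We combine the change-of-measure idea of Ref. [2] with a comparison between a local enhancement and the tuning parameter, in the spirit of Aizenman and Grimmett [11]. Their local surgery is unavailable here for two reasons. Removing a site deletes an entire line in imaginary time, which is not a bounded perturbation. Moreover, the positivity of XY correlations comes from sums of squares rather than from pivotal events. Lemmas 2 and 3 overcome these two obstacles.

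Section II defines the model and the observables, and Sec. III develops the tools. The theorem and its consequences are in Sec. IV. Section V isolates what is missing for the full Harris bound, and Sec. VI concludes.

## II. Model

Take a Poisson point set $\mathcal X$ of unit density on a $d$-dimensional torus of integer side $L\ge10$, with $d\ge2$. The bonds are the edges of its Delaunay triangulation. Because this graph is unchanged by rescaling, our ensemble is a mixture of the fixed-$N$ ensembles of Ref. [6], with $N/L^d\to1$.

At large integer filling, the Bose-Hubbard model becomes the rotor model

$$H_h=\frac U2\sum_i n_i^2-J\sum_{e}\cos\theta_e-h\sum_i\cos\theta_i . \tag{1}$$

Here $n_i=-i\partial/\partial\theta_i$, and $\theta_e=\theta_i-\theta_j$ for the bond $e=ij$. We fix $U,J,z>0$ and set the inverse temperature to $\beta=L^z$. Thermal averages are written $\langle\cdot\rangle_h$, covariances $\langle\cdot\,;\cdot\rangle_h$, and disorder averages $\mathbb E$.

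The field serves as a probe. Define

$$f=\ln(Z_h/Z_0)\ge0,$$

and choose any $h=h_L\le1$ for which $\mathbb Ef$ stays bounded. At criticality, $\mathbb Ef=1$ selects the finite-size scaling field. The *scalar response* of a bond is

$$R_e=\langle\cos\theta_e\rangle_h-\langle\cos\theta_e\rangle_0=\frac1\beta\frac{\partial f}{\partial J_e}, \tag{2}$$

where $J_e$ is the coupling on that bond alone. We also need the single-boson and pair autocorrelations

$$G_e(\tau)=\sum_{i,j\in e}\langle\cos[\theta_i(\tau)-\theta_j(0)]\rangle_h,\qquad P_e(\tau)=\langle\cos[\Sigma_e(\tau)-\Sigma_e(0)]\rangle_h,$$

with $\Sigma_e=\theta_i+\theta_j$.

A property holds for *almost all* bonds or sites if the expected number of exceptions is $o(L^d)$. We write $X_e\lesssim Y$ if, for every $\epsilon>0$, almost all bonds satisfy $X_e\le L^\epsilon Y$. For functions of time, this is required simultaneously for all $1\le\tau\le\beta/2$.

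Bounds on disorder averages imply bounds of this type. Indeed, $G_e$ and $P_e$ are sums of autocorrelations of Hermitian operators, so they decrease on $[0,\beta/2]$. It therefore suffices to apply Markov's inequality at the times $\tau=2^n$.

If the disorder were irrelevant in $d=2$, finite-size scaling at $J=J_c$, with $z=1$ and $\mathbb Ef=1$, would give

$$G_e\lesssim\tau^{-2x_\phi},\qquad P_e\lesssim\tau^{-2x_t}, \tag{3}$$

$$R_e\ge L^{-x_s-o(1)}\quad\text{on a positive fraction of the bonds.} \tag{4}$$

The 3D XY scaling dimensions are [12]

$$x_\phi=0.519088(22),\qquad x_t=1.23629(11),\qquad x_s=3-1/\nu=1.51136(22).$$

We will show that (3) and (4) are incompatible.

## III. Methods

### A. Correlation and interpolation inequalities

We use two inequalities for ferromagnetic XY models on finite graphs.

1. Ginibre's inequality [13] states that $\langle\cos\alpha\rangle\ge0$ and $\langle\cos\alpha;\cos\alpha'\rangle\ge0$ for any integer combinations $\alpha,\alpha'$ of the angles.
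2. The inequality of Monroe, Dunlop, and Kunz, Pfister and Vuillermot (Theorem 1.1 of Ref. [14]) states that $\langle\cos\theta_1\cos\theta_2\,;\sin\theta_3\sin\theta_4\rangle\le0$.

By Trotter discretization, both hold for the path integral of (1), even with nonnegative time-dependent couplings. The first implies that every $\langle\cos\alpha\rangle$ increases with the couplings and with $h$. It follows that $R_e\ge0$ and that $f$ increases with the couplings.

For space-time points $1,\dots,4$, put $g_{12}=\langle\cos(\theta_1-\theta_2)\rangle$ and $C_{12|34}=\langle\cos(\theta_1+\theta_2-\theta_3-\theta_4)\rangle$. At $h=0$, rotation invariance turns the second inequality into

$$C_{13|24}+C_{14|23}-C_{12|34}\le2g_{12}g_{34}.$$

This inequality and the sum of its two permutations give

$$0\le\langle\cos(\theta_1-\theta_2);\cos(\theta_3-\theta_4)\rangle\le\tfrac12C_{12|34}\le\tfrac12(g_{13}g_{24}+g_{14}g_{23}). \tag{5}$$

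The last step is the known Gaussian inequality. Equation (5) also holds for $h>0$, because the field can be replaced by a coupling to one extra classical rotor without changing rotation-invariant averages. In particular, $P_e\le G_e^2$.

We also use the Landau-Kolmogorov inequality. For a smooth function $Y$ on $[0,1]$, $j<k$ and $0<t\le1$,

$$|Y^{(j)}(0)|\le C_k\,t^{-j}\big(\sup|Y|+t^k\sup|Y^{(k)}|\big). \tag{6}$$

It follows from Taylor's theorem on $[0,t]$ and the equivalence of norms on polynomials of degree below $k$. If $|Y|\le\delta\le1$ and $Y^{(k)}$ is bounded, the choice $t=\delta^{1/k}$ gives $|Y^{(j)}(0)|\le C\delta^{1-j/k}$.

### B. Uncorrelated disorder in the VD lattice

Call a site $v$ *removable* if its Voronoi cell is a simplex contained in the unit ball around $v$. This property depends only on the points within distance 2 of $v$, and it has positive probability.

A removable site has $d+1$ mutually adjacent neighbors, and the Delaunay simplices containing it fill their convex hull. Deleting $v$ changes the triangulation only inside this hull, which becomes a single simplex. Thus $v$ and its bonds disappear, and no bond is created. In the plane, these sites are threefold coordinated.

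Let $\Delta_e=f-f|_{J_e=0}$ be the effect of cutting a bond.

**Lemma 1.** *Among the bonds attached to removable sites, $\Delta_e\lesssim L^{-d/2}$.*

*Proof.* Put $D_v=f(\mathcal X)-f(\mathcal X\setminus v)$. Since $f$ increases with the couplings and an isolated rotor contributes a nonnegative term, $0\le\Delta_e\le D_v$ for every bond $e$ at a removable site $v$.

Let $N_r$ be the number of removable sites. Let $\Omega$ be the volume of the set of points $y$ that would be removable in $\mathcal X\cup\{y\}$. The Mecke formula [15] gives, for any bounded function $u$,

$$\mathbb E\sum_{v\text{ removable}}u(\mathcal X\setminus v)=\mathbb E[u(\mathcal X)\,\Omega].$$

The difference $\Omega-N_r$ is a sum over unit cubes. Its terms have zero mean and bounded variance, and each depends only on points within distance 2 of its cube. Hence $\mathbb E(\Omega-N_r)^2\le CL^d$. Taking $u=e^{-f}\le1$ and using $e^D-1\ge D$, we obtain

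$$\mathbb E\Big[e^{-f}\sum_{v\text{ removable}}D_v\Big]\le\mathbb E[e^{-f}(\Omega-N_r)]\le CL^{d/2}.$$

The event $f>\frac\epsilon2\ln L$ has vanishing probability, so it contributes $o(L^d)$ sites on average. On its complement, the expected number of removable sites with $D_v>L^{-d/2+\epsilon}$ is at most $CL^{d-\epsilon/2}$. ∎

### C. From a line defect to the linear response

Lemma 1 bounds a finite difference of $f$, whereas $R_e$ is a derivative. A priori, $f$ could vary sharply over a range of $J_e$ as small as $1/\beta$. The next lemma limits this possibility on any graph.

**Lemma 2.** *Let $\max(1,J^{-2})\le w\le\beta/4$, and define*

$$B_e=1+\int_0^\beta G_e^2\,d\tau,\qquad\delta=\frac{4w}{\beta}\Delta_e+\int_w^{\beta/2}P_e\,d\tau .$$

*If $\delta\le1$, then for every $\epsilon>0$,*

$$R_e\le C_\epsilon\sqrt{B_e/w}\;\delta^{1-\epsilon}. \tag{7}$$

*Proof.* We first change $J_e$ during one time block and then add up many blocks. Let $e=ij$ and $A=\sqrt{wB_e}$, so that $1/A\le J$.

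*One block.* Replace $J_e$ by $J+s$ for $\tau\in[0,w]$, and put $V=\int_0^w\cos\theta_e\,d\tau$. Regard $g_{12}$ as a kernel $\mathsf g_s$ on $\{i,j\}\times[0,w]$, with Hilbert-Schmidt norm $\|\mathsf g_s\|$. Then $\|\mathsf g_0\|\le A$.

By (5), $0\le\partial_s\mathsf g_s\le\frac12\mathsf g_s\sigma\mathsf g_s$ pointwise, where $\sigma$ exchanges $i$ and $j$. Hence $\partial_s\|\mathsf g_s\|\le\frac12\|\mathsf g_s\|^2$. Together with monotonicity for negative $s$, this gives $\|\mathsf g_s\|\le2A$ for $|s|\le1/A$. Using (5) again,

$$\langle V;V\rangle\le\tfrac14\|\mathsf g_s\|^2\le A^2\qquad(|s|\le1/A).$$

The same bound holds at zero field, where the kernel is smaller.

In either unperturbed state, let $\bar V=V-\langle V\rangle$. Integrating the variance bound twice gives $\langle e^{\pm\bar V/A}\rangle\le e^{1/2}$, and so $\langle e^{|\bar V|/A}\rangle<4$. Expanding the exponential then yields

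$$|\langle e^{s\bar V}\rangle-1|\le\tfrac14\qquad\text{for complex }|s|\le1/(4A).$$

Set $s_0=1/(8A)$, and let $Y(t)$ be the decrease of $f$ when $s=-ts_0$. Explicitly,

$$Y(t)=ts_0wR_e-\ln\langle e^{-ts_0\bar V}\rangle_h+\ln\langle e^{-ts_0\bar V}\rangle_0 .$$

Each logarithm is analytic and bounded by $1/2$ for $|t|\le2$. Cauchy's estimate therefore gives $|Y^{(k)}|\le k!$ on $[0,1]$ for $k\ge2$. Also, $Y$ is increasing and $Y(0)=0$. Once we show $Y(1)\le\delta$, inequality (6) gives

$$s_0wR_e=Y'(0)\le C_k\delta^{1-1/k},$$

which is (7).

*Many blocks.* Place $m=\lfloor\beta/2w\rfloor\ge\beta/4w$ blocks $I_l$ of length $w$ on the time circle, separated by at least $w$. Lower the coupling in block $l$ by $t_ls_0$, with $0\le t_l\le1$. Let $\Phi(t_1,\dots,t_m)$ be the resulting decrease of $f$, and let $V_l$ be the analog of $V$ for block $l$. For $l\ne l'$,

$$\partial_l\partial_{l'}\Phi=-s_0^2\big[\langle V_l;V_{l'}\rangle_h-\langle V_l;V_{l'}\rangle_0\big]\ge-\frac{s_0^2}{2}\int_{I_l}\!\int_{I_{l'}}P_e(\tau-\tau')\,d\tau\,d\tau'.$$

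Here we dropped the nonnegative zero-field covariance and applied (5). The unperturbed $P_e$ may be used because lowering couplings only reduces it.

By time-translation invariance, each block alone contributes $Y(1)$. Integrating the mixed derivatives and using monotonicity of $f$, we find

$$\Delta_e\ge\Phi(1,\dots,1)\ge mY(1)-\tfrac12ms_0^2w\int_w^{\beta/2}P_e\,d\tau .$$

Since $s_0^2w\le1$, this proves $Y(1)\le\delta$. ∎

### D. Comparison of neighboring bonds

Lemmas 1 and 2 constrain only the bonds at removable sites. We now show that other bonds cannot respond much more strongly.

**Lemma 3.** *If $e$ and $e'$ are sides of a common triangle, then for every $\epsilon>0$,*

$$R_{e'}\le C\,R_e^{\,1-\epsilon}.$$

*The constant depends only on $\epsilon$, $U$, $J$ and the largest coordination number within a graph distance $k(\epsilon)$ of the triangle. It is uniform in $L$, $h\le1$ and $\beta\ge2$.*

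*Proof.* Following Ginibre [13], take a copy with field $h$ and angles $\phi-\phi'$, and a copy with zero field and angles $\phi+\phi'$. Their joint Hamiltonian is

$$\mathcal K=\kappa\,(p^2+p'^2)-\sum_\mu\lambda_\mu W_\mu(\phi)W_\mu(\phi'),\qquad\kappa=U/4,$$

where $p=-i\nabla_\phi$. The functions $W_\mu$ are $\cos\phi_e$, with $\lambda_\mu=2J$, and $\cos\phi_i$ and $\sin\phi_i$, with $\lambda_\mu=h$.

Physical states are invariant under shifting any pair $\phi_i,\phi_i'$ by $\pi$. The projector onto them is $\Pi=2^{-N}\sum_ST_S\otimes T_S$, where $N$ is the number of sites and $T_S$ shifts the angles in the set $S$ by $\pi$. It commutes with $\mathcal K$.

Put $\omega(X)=\operatorname{Tr}[\Pi e^{-\beta\mathcal K}X]/Z_hZ_0$. For a real trigonometric polynomial $F=F(\phi)$, write $F'=F(\phi')$ and define

$$Q(F)=\omega(FF'),\qquad\Gamma(\tau)=\frac{\operatorname{Tr}[\Pi e^{-(\beta-\tau)\mathcal K}Fe^{-\tau\mathcal K}F']}{Z_hZ_0}.$$

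Then $Q(\sin\phi_e)=R_e/2$.

*Positivity.* Expand in the $\lambda_\mu$. Every term $\xi$ of the Dyson series factorizes into real traces over $\phi$ and over $\phi'$ with identical vertices. Hence, for a positive measure $d\xi$,

$$\Gamma(\tau)=\int X_\xi(F,\tau)X_\xi(F,0)\,d\xi,\qquad Q(F)=\int X_\xi(F,\tau)^2\,d\xi,$$

where $X_\xi(F,\tau)$ is the one-copy trace with $F$ inserted at time $\tau$. The second identity holds for every $\tau$, by cyclicity of the trace. Thus $\sqrt Q$ is a seminorm, and $|\Gamma(\tau)|\le Q(F)$.

*A sum rule.* Let $F_0=F$ and $F_{k+1}=[\mathcal K,F_k]$, so that $\Gamma^{(k)}(0^+)=\omega(F_kF')$. The state $\omega$ vanishes on commutators with $\mathcal K$ and is symmetric under $\phi\leftrightarrow\phi'$. Therefore

$$\Gamma'''(0^+)=-\omega(F_2F_1')=\omega(F_1F_2')=\omega(F_1'F_2)=\tfrac12\,\omega([F_1',F_2]).$$

Now $F_1=\kappa[p^2,F]$ satisfies $[F_1,W_\mu]=-2\kappa\nabla F\cdot\nabla W_\mu$. The only part of $F_2$ that involves $\phi'$ is then $-2\kappa\sum_\mu\lambda_\mu(\nabla F\cdot\nabla W_\mu)W'_\mu$. Evaluating the last commutator gives

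$$\Gamma'''(0^+)=2\kappa^2\sum_\mu\lambda_\mu\,Q(\nabla W_\mu\cdot\nabla F). \tag{8}$$

Every term on the right is nonnegative. The Appendix shows that each derivative of $\Gamma$ is bounded on $[0,1]$ by a constant depending only on the local geometry. Combining this with (6), (8) and $|\Gamma|\le Q(F)\le\sup|F|^2$, we obtain for every bond $e$

$$Q(\mathcal D_eF)\le C\,Q(F)^{1-\epsilon},\qquad\mathcal D_e=\sin\phi_e\;\nabla\phi_e\cdot\nabla . \tag{9}$$

*The triangle.* Label its sites $1,2,3$, with $e=12$ and $e'=13$. Put $\alpha=\phi_1-\phi_2$ and $\gamma=\phi_1-\phi_3$. Then

$$\mathcal D_{12}=\sin\alpha\,(2\partial_\alpha+\partial_\gamma),\quad\mathcal D_{13}=\sin\gamma\,(\partial_\alpha+2\partial_\gamma),\quad\mathcal D_{23}=\sin(\gamma-\alpha)(\partial_\gamma-\partial_\alpha).$$

Direct differentiation gives

$$\begin{aligned}\mathcal D_{23}\sin\alpha&=\sin\alpha\cos\alpha\cos\gamma-\cos^2\!\alpha\,\sin\gamma,\\ \mathcal D_{12}\mathcal D_{13}\sin\alpha&=\sin\alpha\cos\alpha\cos\gamma-2\sin^2\!\alpha\,\sin\gamma,\\ \mathcal D_{13}\mathcal D_{12}\sin\alpha&=2(\cos^2\!\alpha-\sin^2\!\alpha)\sin\gamma .\end{aligned}$$

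Hence

$$\sin\gamma=\big(2\mathcal D_{23}-2\mathcal D_{12}\mathcal D_{13}+\tfrac32\mathcal D_{13}\mathcal D_{12}\big)\sin\alpha .$$

The lemma follows from the triangle inequality for $\sqrt Q$ and at most two applications of (9) to each term. ∎

## IV. Results

### A. The exponent inequality

**Theorem.** *Consider the model (1) on the VD lattice, with $\beta=L^z$ and bounded $\mathbb Ef$. Suppose that $G_e\lesssim\tau^{-a}$ and $P_e\lesssim\tau^{-b}$, where $a>1/2$ and $b>1+d/(2z)$. Then*

$$R_e\lesssim L^{-x},\qquad x=\Big(\frac d2+z\Big)\Big(1-\frac1{2b}\Big). \tag{10}$$

*If $2a>1+d/(2z)$, one may take $b=2a$ and omit the assumption on $P_e$.*

*Proof.* Choose $w=L^{(d/2+z)/b}$. The condition on $b$ ensures $w\le\beta/4$ for large $L$. Since $a>1/2$, we have $B_e\lesssim1$. For bonds at removable sites, Lemma 1 and the decay of $P_e$ give

$$\delta\lesssim wL^{-d/2-z}+w^{1-b}=2w^{1-b}.$$

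Lemma 2 then yields $R_e\lesssim w^{1/2-b}=L^{-x}$ on these bonds.

To reach the other bonds, fix $\epsilon,\rho>0$. The infinite Poisson-Delaunay triangulation is almost surely locally finite and contains removable sites. Any two of its bonds are joined by a finite chain of triangles, with consecutive triangles sharing a bond. We can therefore make the following choices in order.

1. Choose $n$ so that all but a fraction $\rho$ of the bonds are joined to a bond at a removable site by at most $n$ triangles.
2. Choose $\epsilon'$ so that $(1-\epsilon')^n(x-\epsilon')>x-\epsilon$.
3. Choose $q$ so that all but a fraction $\rho$ of the bonds have coordination numbers at most $q$ within distance $n+k(\epsilon')+1$.

These are local conditions, so their frequencies on the torus converge to those in infinite space.

For a bond satisfying conditions 1 and 3, iterate Lemma 3 along the chain. If the final bond has response at most $L^{-x+\epsilon'}$, we obtain $R_e\le L^{-x+\epsilon}$ for large $L$. Only $o(L^d)$ final bonds fail this bound on average, and each serves a bounded number of starting bonds. The exceptional fraction is thus at most $2\rho+o(1)$, and $\rho$ is arbitrary.

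The last statement of the theorem follows from $P_e\le G_e^2$. ∎

### B. Consequences for the critical behavior

For $d=2$ and $z=1$, the theorem gives $x=2-1/b$. Table I evaluates this for the clean decay laws (3).

| Input | $b$ | Lower bound on $x_s$ | Lower bound on $\nu$, Eq. (11) |
|---|---|---|---|
| Clean single-boson decay only | $4x_\phi=2.076$ | $1.518$ | $0.6749$ |
| Clean single-boson and pair decay | $2x_t=2.473$ | $1.595$ | $0.712$ |
| 3D XY values [12] | | $x_s=1.51136(22)$ | $\nu=0.67175(10)$ |

*Table I. The 3D XY exponents violate both bounds.*

Either of the first two rows contradicts (4). **The superfluid transition of the model (1) on the planar VD lattice therefore does not obey clean 3D XY scaling.** Since the clean exponent satisfies $3\nu>2$, the criterion $(d+1)\nu>2$ is not sufficient for asymptotic stability.

The many-block step of Lemma 2 is essential. A single block with $w\sim\beta$ would give only $x=3/2$, which the clean exponents narrowly satisfy.

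The theorem also excludes clean scaling on the three-dimensional VD lattice. There the clean values are $z=1$, $a=2$, $b=4$ and $x_s=2$, up to logarithms, whereas (10) gives $x=35/16$.

### C. Consequences for the amplitude response

Let $M=\sum_i\int_0^\beta e^{i\theta_i}d\tau$ be the order parameter. Rotation invariance gives $f=\ln\langle I_0(h|M|)\rangle_0$, where $I_0$ is the modified Bessel function. Thus $f$ probes only the amplitude $|M|$. By (2), $R_e$ is the spatial profile of its static response to a local scalar perturbation. The participation ratio of this profile is

$$\mathcal P_L=\frac{(\mathbb E\sum_eR_e)^2}{L^d\,\mathbb E\sum_eR_e^2}.$$

**Corollary.** *Assume the hypotheses of the theorem, and define $\nu$ by $\partial_J\mathbb Ef=L^{1/\nu+o(1)}$, with the derivative taken at fixed $h$. Then either $\mathcal P_L\to0$, or*

$$\frac1\nu\le\frac d2+\frac{d+2z}{4b}. \tag{11}$$

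*Proof.* Suppose $\mathcal P_L$ is bounded below along a sequence of sizes. By the Cauchy-Schwarz inequality, the $o(L^d)$ exceptional bonds then carry a vanishing fraction of $\mathbb E\sum_eR_e$. Hence

$$\partial_J\mathbb Ef=\beta\,\mathbb E\sum_eR_e\le CL^{d+z-x+\epsilon}$$

for every $\epsilon>0$, which gives (11). ∎

Clean exponents and an extended amplitude response thus cannot both persist as $L\to\infty$. To keep the clean exponents, the response would have to be carried by a vanishing fraction of the bonds.

## V. Towards the ordinary Harris bound

Inequality (11) falls short of $\nu\ge2/d$. The loss occurs entirely in Lemma 2, and it disappears if line defects have a smooth free energy.

Specifically, suppose there is a constant $c$ such that, for every $k$,

$$\sup_{0\le J_e\le J}|\partial_{J_e}^kf|\lesssim L^c. \tag{12}$$

Apply (6) to the decrease of $f$ as $J_e$ is lowered from $J$ to $0$, with $t=L^{-\epsilon}$ and $k$ large. This gives $\beta R_e\lesssim\Delta_e+L^{-d}$. Lemmas 1 and 3 then yield $R_e\lesssim L^{-d/2-z}$, and the bound in the corollary becomes $\nu\ge2/d$. We have not proved (12), and Sec. IV does not use it.

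## VI. Conclusion

We have proved an inequality between the pair and scalar exponents of quantum rotors on a random VD lattice, and the 3D XY exponents violate it. The mechanism is elementary. Removing a threefold coordinated site deletes one site and three bonds, so it respects the Euler relation, yet it always weakens the order. Such sites occur with short-range correlations and act as ordinary random-mass disorder. For this model, this establishes the effect anticipated in Refs. [5, 8] and shows that it rules out asymptotically clean scaling.

The proof gives no useful estimate of the crossover length. It is therefore compatible with the data of Ref. [6], which should be read as preasymptotic. It treats the continuous-time rotor model, and the layered XY model simulated there is related to it by the usual universality assumption. Finally, it constrains the static amplitude response and does not determine the Higgs line shape or the new fixed point. The natural candidate is the fixed point of the diluted model, with $\nu\approx1.16$ and $z\approx1.52$ [3]. These values satisfy our bounds.

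## Appendix: Derivative bounds for Lemma 3

We bound $\Gamma^{(k)}(\tau)$ for $0\le\tau\le1$. This derivative is obtained by replacing $F$ with $F_k$ in the trace that defines $\Gamma$.

The operator $F_k$ is a finite sum of terms. Each is a monomial of degree at most $k$ in the momenta, followed by a plane wave in $(\phi,\phi')$. Only sites within distance $k$ of the support of $F$ occur. The number of terms and their coefficients are bounded in terms of $k$, $F$, $U$, $J$ and the largest coordination number $q$ in that neighborhood. We also expand $F'$ in plane waves.

In the momentum basis, $\Pi$, $e^{-t\mathcal K}$ and all plane waves have nonnegative matrix elements. For $e^{-t\mathcal K}$, this holds because minus the potential is a positive combination of $\cos(\phi_e\pm\phi'_e)$ and $\cos(\phi_i-\phi_i')$. We may therefore bound each monomial by $k!\sum_{j,\pm}e^{\pm p_j}$, where $p_j$ runs over the primed and unprimed momenta in the neighborhood. It remains to bound

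$$\operatorname{Tr}\big[\Pi\,e^{-(\beta-\tau-1)\mathcal K}\,\big(e^{-\mathcal K}e^{\pm p_j}\big)\,E\,e^{-\tau\mathcal K}\,\tilde E\big], \tag{13}$$

where $E$ and $\tilde E$ are plane waves.

Now pass to the angle representation, and distribute $e^{\pm p_j}$ evenly among the Trotter factors of $e^{-\mathcal K}$. This has two effects.

1. The kinetic term $\kappa p_j^2$ becomes $\kappa(p_j\mp1/2\kappa)^2-1/4\kappa$. The momentum offset only attaches a phase to each path.
2. The angle $\phi_j$ in the potential acquires an imaginary shift of modulus at most 1. This changes the potential by at most $2(2Jq+1)$.

Consequently, the integral kernels satisfy

$$\big|e^{-\mathcal K}e^{\pm p_j}\big|\le e^{1/U+4Jq+2}\,e^{-\mathcal K}$$

pointwise. The kernels of $\Pi$ and $e^{-t\mathcal K}$ are nonnegative, and $|E|=|\tilde E|=1$. Hence (13) is at most $e^{1/U+4Jq+2}Z_hZ_0$, which proves the required bound.
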